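\documentclass[reprint,pra,aps]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}
\def\bra#1{\langle{#1}|}
\def\ket#1{|{#1}\rangle}
\newcommand{\braket}[2]{\langle#1|#2\rangle}
\newcommand{\cS}{{\cal S}}
\newcommand{\cR}{{\cal R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Optimal state transfer between arbitrary vertices by quantum walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Transfer of a $d$-level state between arbitrary vertices of a connected weighted graph by a discrete-time quantum walk is studied. Skoupý and Štefaňák (arXiv:2409.02707) transferred a qubit or a qutrit approximately between two fully connected vertices, or hubs. We remove the restrictions on the vertices and on the dimension. The walk remains time independent and is modified only at the sender and the receiver, which carry additional loops with suitable weights and phases. We show that every state of the qudit is transferred with fidelity $1-\eps$ in $O((d+\log(1/\eps))\sqrt\tau)$ steps, where $\tau$ is at most the largest hitting time of the classical random walk. A second choice of the loops, which requires only the effective resistance, gives average fidelity $1-\eps$ in $O(d\sqrt{\tau_c/\eps})$ steps, where $\tau_c$ is the commute time. Both run-times are optimal in all their parameters in the worst case over weighted graphs, even if the two parties may use arbitrary time-dependent coins. Between $S$ sender hubs and $R$ receiver hubs on $N$ vertices we obtain fidelity exactly one in $O(d\sqrt{N/\min(S,R)})$ steps for all $d$, $S$ and $R$.
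\end{abstract}

\maketitle

\section{Introduction}

Quantum walks locate a marked vertex quadratically faster than classical random walks. This was first shown for particular graphs \cite{skw,akr}. The quantization of reversible Markov chains \cite{szegedy} and the interpolated walks \cite{kmor,agjk} later extended the speed-up, up to logarithmic factors, to all graphs.

A related task is to move an unknown state from a sender to a receiver \cite{bose}. One may engineer the couplings of the entire network \cite{christandl}, or keep the network fixed and mark only the two communicating vertices, as in search \cite{hein}. For coined walks the second approach has been carried out on graphs with much symmetry, such as the star, the complete graph \cite{ss16} and the hypercube \cite{ss23}. Algebraic criteria for perfect transfer of a subspace of coin states were given in \cite{xuzhan}.

Building on \cite{razzoli}, Skoupý and Štefaňák \cite{hubs} treated an otherwise arbitrary graph on $N$ vertices in which the sender and the receiver are hubs. Their walk transfers a qubit in about $\pi\sqrt{N/2}$ steps, with a numerically observed fidelity $1-O(1/N)$. It transfers a qutrit if the parties know which edge joins them. With $S$ senders and $R$ receivers it transfers the walker but not its coin state, and only for $S\approx R$ or $R\gg S$. They asked about transfer from an ordinary vertex to a hub, and about a Markov chain approach to arbitrary graphs.

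Networks without symmetry have been considered in other models. In continuous time, weakly coupled pendant edges give high fidelity in a time governed by a condition number \cite{kaytamon}. Kay \cite{kay1,kay2} obtained perfect transfer through a given spin network by symmetrizing it and attaching engineered chains. He fixes a part of the spectrum by rational interpolation and encodes the state so that it avoids the remaining eigenvectors. We take over this strategy in Section~\ref{sec:two}. In quantum algorithms, electrical flows \cite{belovs} and transducers \cite{bjy} were recently used to transport an internal register of the walker between two vertices \cite{jop}. The standard implementation of that transducer uses $O(\sqrt{\tau_c}/\eps)$ controlled walk steps for squared error $\eps$, where $\tau_c$ bounds the commute time.

In the present paper we determine the optimal worst-case run-time of state transfer on arbitrary graphs. As in \cite{hubs}, a single operator is iterated, the walker has no register other than its coin, and only the marked vertices are modified. The one new resource is a set of additional loops at these vertices. We show that a $d$-level state is transferred with fidelity $1-\eps$ in
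\begin{equation}
T=O\big((d+\log(1/\eps))\sqrt{\tau}\big)
\label{main1}
\end{equation}
steps, where $\tau$ is at most the largest classical hitting time. The fidelity is exactly one if the logarithm is replaced by the number of distinct eigenvalues of the random walk. For hubs this yields perfect transfer of any qudit between any numbers of senders and receivers. Next, we reach average fidelity $1-\eps$ in
\begin{equation}
T=O\big(d\sqrt{\tau_c/\eps}\big)
\label{main2}
\end{equation}
steps with no assumption on the spectral gap. A variant with $\eps^{-3/4}$ in place of $\eps^{-1/2}$ requires no knowledge of the other party's position. Finally, we prove that neither (\ref{main1}) nor (\ref{main2}) can be improved by more than a constant factor. These results settle both questions of \cite{hubs} for walks with additional loops.

The paper has the following structure. Section~\ref{sec:model} defines the walk. Section~\ref{sec:two} derives (\ref{main1}), and Section~\ref{sec:hubs} applies the construction to multiple hubs. Section~\ref{sec:commute} derives (\ref{main2}). The lower bounds are in Section~\ref{sec:lower}, and Section~\ref{sec:concl} contains conclusions and open problems. Three technical arguments are given in the Appendices.

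\section{Discrete-time quantum walk with marked vertices}
\label{sec:model}

Consider a connected graph with $N$ vertices and positive edge weights $w_{uv}=w_{vu}$. Loops are allowed, and $w_{uv}=0$ for non-edges. We write $D_v=\sum_u w_{vu}$, $W=\sum_vD_v$ and $L=D-w$. The classical random walk has the transition matrix $P=D^{-1}w$.

The local space at $v$ is spanned by the arcs $\ket{v,u}$, and the shift is $\hat S\ket{v,u}=\ket{u,v}$. An unmarked vertex uses the weighted Grover coin
\begin{equation}
\hat G_v=2\ket{\Omega_v}\bra{\Omega_v}-\hat I,\quad
\ket{\Omega_v}=\sum_u\sqrt{\frac{w_{vu}}{D_v}}\ket{v,u}.
\end{equation}
Unit weights give the ordinary Grover walk. For a function $\varphi$ on the vertices we put
\begin{equation}
\ket{\varphi}=\sum_v\varphi(v)\sqrt{D_v}\ket{\Omega_v},\qquad
\ket{a_v}=\frac{\ket{\Omega_v}}{\sqrt{D_v}},
\end{equation}
so that $\braket{a_v}{\varphi}=\varphi(v)$.

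A marked vertex $v$ has additional loops, which the shift leaves in place. We choose a diagonal unitary $\hat\Phi_v$ on these loops and a vector $\ket{\gamma_v}$ in their span. The marked coin is
\begin{equation}
\hat C_v=(\hat G_v\oplus\hat\Phi_v)\left(\hat I-2\frac{\ket{\xi_v}\bra{\xi_v}}{\braket{\xi_v}{\xi_v}}\right),
\label{coin}
\end{equation}
where $\ket{\xi_v}=\ket{a_v}-\ket{\gamma_v}$. Without additional loops it is the usual marking coin $-\hat I$. With one loop of phase zero it is the Grover coin with a loop of weight $\|\gamma_v\|^{-2}$ \cite{wong}. A reflection that involves an ancilla was used for search in \cite{tulsi}. We denote by $\hat U$ the evolution operator, and by $\hat U_0$ the same operator with the reflections in (\ref{coin}) omitted.

The qudit is a $d$-dimensional subspace of the loop space, which we call the code. For a unit vector $\chi$ of the code, $\ket{\chi}_v$ is its copy at the vertex $v$. The fidelity $F=|{}_r\bra{\chi}\hat U^T\ket{\chi}_s|^2$ of transfer from $s$ to $r$ obeys
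\begin{equation}
1-F\le\big\|\hat U^T\ket\chi_s\pm\ket\chi_r\big\|^2
\label{fid}
\end{equation}
for either sign.

We need two standard spectral facts. Let $\varphi_i$ be real eigenfunctions of $I-P$ with eigenvalues $\nu_i\in[0,2]$, normalized so that the $\ket{\varphi_i}$ are orthonormal. Define
\begin{equation}
\rho_{uv}(\nu)=\sum_{i:\,\nu_i=\nu}\varphi_i(u)\varphi_i(v),\quad \alpha_\nu=\arccos(1-\nu).
\end{equation}
In particular $\rho_{uv}(0)=1/W$. Direct calculation gives $\hat U_0\ket{\varphi_i}=\hat S\ket{\varphi_i}$ and $(\hat U_0^2-2(1-\nu_i)\hat U_0+\hat I)\ket{\varphi_i}=0$. This is the Chebyshev recurrence \cite{szegedy}, so for all integers $t$
\begin{equation}
\bra{a_u}\hat U_0^t\ket{a_v}=\sum_\nu\rho_{uv}(\nu)\cos(\alpha_\nu t).
\label{corr}
\end{equation}

The second fact concerns a unitary $\hat U_0$ multiplied by a single reflection about $\ket\xi$. Let $\bra\xi\hat U_0^t\ket\xi=\sum_\alpha m_\alpha e^{i\alpha t}$ with distinct phases and $m_\alpha>0$. The span of the vectors $\hat U_0^t\ket\xi$ is invariant, and its dimension is the number of the phases. In this span $(\lambda-\hat U_0)^{-1}\hat U_0\ket\xi$ is an eigenvector with the eigenvalue $\lambda=e^{i\omega}$ exactly when $\bra\xi(\lambda+\hat U_0)(\lambda-\hat U_0)^{-1}\ket\xi=0$, that is,
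\begin{equation}
\sum_\alpha m_\alpha\cot\frac{\alpha-\omega}{2}=0 .
\label{secular}
\end{equation}
The sum increases from $-\infty$ to $\infty$ between neighbouring phases. Hence the solutions give the whole spectrum in the invariant subspace.

Finally, let $\nu_{\min}$ be the smallest positive eigenvalue of $I-P$. The mean time in which the stationary random walk hits $v$ is \cite{aldous}
\begin{equation}
H_v=W\sum_{\nu>0}\frac{\rho_{vv}(\nu)}{\nu}.
\label{hit}
\end{equation}
For the sender $s$ and the receiver $r$ we set
\begin{equation}
\tau=\max\{H_s,H_r,1/\nu_{\min}\}.
\end{equation}
Since $1/\nu_{\min}\le\sum_{\nu_i>0}1/\nu_i=\sum_vD_vH_v/W$, the number $\tau$ is at most the largest hitting time between two vertices.

\section{State transfer between two arbitrary vertices}
\label{sec:two}

\subsection{Symmetric and antisymmetric subspaces}

The graph need not have a symmetry exchanging $s$ and $r$. We first use a part of the loops to create one in the dynamics. By a \emph{pair} with position $\nu$ and strength $q$ we mean two loops with the phases $e^{\pm i\alpha_\nu}$, on each of which $\ket{\gamma_v}$ has the component $\sqrt{q/2}$. Such a pair adds $q\cos(\alpha_\nu t)$ to $\bra{\xi_v}\hat U_0^t\ket{\xi_v}$.

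Put $\rho(\nu)=\max\{\rho_{ss}(\nu),\rho_{rr}(\nu)\}$. Let $K\le N-1$ be the number of positive $\nu$ with $\rho(\nu)>0$, and let $\nu_*$ be the smallest of them. For each such $\nu$, the vertex $v\in\{s,r\}$ receives a compensating pair with position $\nu$ and strength $\rho(\nu)-\rho_{vv}(\nu)$. In addition, both vertices receive the same $m$ signal pairs, with positions $0<p_1<\dots<p_m<\nu_*$ and strengths $q_j>0$.

By (\ref{corr}), the vectors $\ket{\xi_s}$ and $\ket{\xi_r}$ now have equal autocorrelations, and their cross-correlation is symmetric in $s$ and $r$. The vectors $\ket{\xi_\pm}=(\ket{\xi_s}\pm\ket{\xi_r})/\sqrt2$ therefore satisfy $\bra{\xi_+}\hat U_0^t\ket{\xi_-}=0$ and
\begin{equation}
\bra{\xi_\pm}\hat U_0^t\ket{\xi_\pm}=\sum_\nu\mu_\pm(\nu)\cos(\alpha_\nu t)+\sum_jq_j\cos(\alpha_{p_j}t),
\end{equation}
where $\mu_\pm=\rho\pm\rho_{sr}\geq0$. Let ${\cal I}_\pm$ be the span of the vectors $\hat U_0^t\ket{\xi_\pm}$. As $\ket{\xi_s}$ and $\ket{\xi_r}$ are orthogonal and of equal norm, the product of their reflections equals that of the reflections about $\ket{\xi_\pm}$. Hence ${\cal I}_\pm$ are orthogonal invariant subspaces of $\hat U$, and in each of them a single reflection acts. Using $\mu_+(0)=2/W$ and $\mu_-(0)=0$ we find
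\begin{equation}
\dim{\cal I}_+\le2m+2K+1,\quad\dim{\cal I}_-\le2m+2K.
\label{dim}
\end{equation}

The signal phases differ from all other phases in these subspaces. Projecting $\ket{\xi_\pm}$ on them shows that for every vector $\chi$ on the $2m$ signal loops
\begin{equation}
\ket{\chi_\pm}=(\ket\chi_s\pm\ket\chi_r)/\sqrt2\in{\cal I}_\pm .
\end{equation}
In the variable $X=1-\cos\omega$, the equation (\ref{secular}) in ${\cal I}_\pm$ reads $\sin\omega\,[f(X)+g_\pm(X)]=0$, where
\begin{equation}
f(X)=\sum_{j=1}^m\frac{q_j}{p_j-X},\qquad g_\pm(X)=\sum_\nu\frac{\mu_\pm(\nu)}{\nu-X}.
\label{fg}
\end{equation}

\subsection{Choice of the signal loops}

Both functions $g_\pm$ are strictly increasing on $(0,\nu_*)$, and $g_-$ is positive there. Note that $\mu_-$ does not vanish identically, because $\sum_\nu\rho_{sr}(\nu)=0$. The function $g_+$ starts from $-\infty$. Let $X_*\le\nu_*$ be the largest number such that $g_+<0$ on $(0,X_*)$.

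To estimate $X_*$, take $0<X<1/(3\tau)$. Then $\nu-X\geq2\nu/3$ for all positive eigenvalues. From $\mu_+\le\frac32(\rho_{ss}+\rho_{rr})$ and (\ref{hit}) we get
\begin{equation}
g_+(X)\le-\frac{2}{WX}+\frac94\,\frac{H_s+H_r}{W}<0 ,
\end{equation}
so that
\begin{equation}
X_*\geq\frac1{3\tau}.
\label{xstar}
\end{equation}

Let $T\geq2m$ be an integer, put $X_k=1-\cos(k\pi/T)$, and assume
\begin{equation}
X_{2m}<X_* .
\label{cond}
\end{equation}
Since $X_{2m}<2\pi^2m^2/T^2$, this holds whenever $T\geq8m\sqrt\tau$. For $k=1,\dots,2m$ we require
\begin{equation}
f(X_k)=\begin{cases}-g_+(X_k),&k\text{ odd},\\-g_-(X_k),&k\text{ even}.\end{cases}
\label{interp}
\end{equation}
The prescribed values are positive and strictly decreasing along the odd $k$. They are negative and strictly decreasing along the even $k$. We prove in Appendix~\ref{app:a} that any such data are attained with $q_j>0$ and $p_j\in(X_{2j-1},X_{2j})$. This fixes the coins.

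With this choice $e^{\pm ik\pi/T}$ is an eigenvalue in ${\cal I}_+$ for odd $k\le2m$, and in ${\cal I}_-$ for even $k\le 2m$. The latter includes $k=0$, since the sum (\ref{secular}) is odd in $\omega$ and has no pole at zero in ${\cal I}_-$. We call these eigenvalues tuned. On their eigenvectors
\begin{equation}
\hat U^T=-\hat I\ \text{ in }{\cal I}_+,\qquad\hat U^T=\hat I\ \text{ in }{\cal I}_- .
\label{tuned}
\end{equation}

All untuned eigenvalues have $X\geq X_*$. Indeed, the points $p_j$ cut $(0,X_*)$ into $m+1$ intervals, and $f+g_\pm$ increases on each of them. The function $f+g_+$ has a tuned zero in each of the first $m$ intervals and is negative on the last. The function $f+g_-$ is positive on the first interval and has a tuned zero in each of the others.

\subsection{Transfer of a qudit}
\label{sec:qudit}

Let $\gamma$ and $\hat\Phi$ be the restrictions of $\ket{\gamma_v}$ and $\hat\Phi_v$ to the signal loops. For an integer $\ell\geq1$ consider the vectors $\chi$ with
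\begin{equation}
\bra\gamma\hat\Phi^l\ket\chi=0,\qquad l=0,\dots,\ell-1 .
\label{code}
\end{equation}
They form a code of dimension at least $2m-\ell$. During the first $\ell$ steps the reflections do not act on $\ket{\chi_\pm}$, so $\hat U$ acts as $\hat\Phi$. Since $|e^{i\omega}-1|^2=2X$, for a unit vector $\chi$ we have
\begin{equation}
\|(\hat U-\hat I)^\ell\ket{\chi_\pm}\|^2\le(2X_{2m})^\ell .
\end{equation}
If $\hat Q$ projects on the untuned eigenvectors, the left-hand side is at least $(2X_*)^\ell\|\hat Q\ket{\chi_\pm}\|^2$. For $T\geq16m\sqrt\tau$ we have $X_{2m}\le X_*/4$, and thus $\|\hat Q\ket{\chi_\pm}\|^2\le4^{-\ell}$. By (\ref{tuned}) and the orthogonality of ${\cal I}_\pm$,
\begin{equation}
\|\hat U^T\ket\chi_s+\ket\chi_r\|^2\le4^{1-\ell}.
\end{equation}
Hence, \emph{for any two vertices of any connected graph and any integer}
\begin{equation}
T\geq16\left\lceil\frac{d+\ell}{2}\right\rceil\sqrt\tau,\qquad\ell=\left\lceil\log_4\frac4\eps\right\rceil,
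\label{res1}
\end{equation}
\emph{there are coins (\ref{coin}) and a $d$-dimensional code all of whose states are transferred in $T$ steps with fidelity at least $1-\eps$.} This proves (\ref{main1}). The number of additional loops at each marked vertex is at most $d+\ell+1+2K$.

Instead of (\ref{code}) we can demand $\hat Q\ket{\chi_\pm}=0$, as in \cite{kay1}. By (\ref{dim}) there are at most $2K+1$ untuned eigenvectors in ${\cal I}_+$ and at most $2K-1$ in ${\cal I}_-$. This leaves a code of dimension at least $2m-4K$, on which $\hat U^T\ket\chi_s=-\ket\chi_r$. Hence, \emph{a qudit can be transferred with fidelity exactly one in any prescribed number of steps}
\begin{equation}
T\geq8\left(\lceil d/2\rceil+2K\right)\sqrt\tau .
\label{res2}
\end{equation}
For example, the Grover walk on the hypercube has $K=\log_2N$ and $\tau=O(N)$. Perfect transfer between any two of its vertices thus takes $O((d+\log N)\sqrt N)$ steps.

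The weights of the graph may be chosen in advance, independently of $s$ and $r$. The commute time of two vertices is $W$ times their effective resistance \cite{chandra}, and $\tau$ is at most the largest commute time. If the graph contains a hub, give its edges the weight 1 and all other edges the weight $1/N$. Then $W\le3N$ and all resistances are at most 2, so $\tau\le6N$. Therefore \emph{any} two vertices of a graph with a hub exchange a qudit in $O((d+\log(1/\eps))\sqrt N)$ steps.

On a general graph with degrees $d_v$ one can take $w_{uv}=1/d_u+1/d_v$, in the spirit of \cite{kosowski,jop}. Then $W=2N$. Every resistance is at most the sum of the degrees along a shortest path, which is at most $3N$. Thus $\tau\le6N^2$.

\section{Perfect state transfer between multiple hubs}
\label{sec:hubs}

We return to the walk of \cite{hubs}. The edges have unit weight and each vertex has a loop of weight $N-d_v$, so $D_v=N$ and $W=N^2$. Let $\cS$ and $\cR$ be disjoint sets of $S\geq1$ and $R\geq1$ hubs, and put $S_0=\min(S,R)$.

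For a hub $v$ we have $L\delta_v=N\delta_v-1$, so $\delta_v-1/N$ is an eigenfunction of $I-P$ with the eigenvalue 1. For hubs $u,v$ the only non-zero spectral weights are therefore
\begin{equation}
\rho_{uv}(0)=\frac1{N^2},\qquad\rho_{uv}(1)=\frac{\delta_{uv}}N-\frac1{N^2}.
\end{equation}
Give all senders the same loops, and likewise all receivers. Define $\ket{\xi_\cS}=S^{-1}\sum_{s\in\cS}\ket{\xi_s}$ and $\ket{\xi_\cR}=R^{-1}\sum_{r\in\cR}\ket{\xi_r}$. Every vector $\hat U_0^t\ket{\xi_\cS}$ or $\hat U_0^t\ket{\xi_\cR}$ has the same overlap with all $\ket{\xi_s}$, and the same overlap with all $\ket{\xi_r}$. On the span of these vectors the $S+R$ reflections reduce to two, about $\ket{\xi_\cS}$ and $\ket{\xi_\cR}$.

The analysis of Section~\ref{sec:two} then applies, with $\ket\chi_s$ replaced by $\ket\chi_\cS=S^{-1/2}\sum_s\ket\chi_s$ and similarly for the receivers. The strengths of the pairs have to be multiplied by $S$ at each sender and by $R$ at each receiver. The weights at $\nu=1$ become
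\begin{align}
\rho_{\cS\cS}&=\frac1{NS}-\frac1{N^2},\qquad\rho_{\cR\cR}=\frac1{NR}-\frac1{N^2},\nonumber\\
\rho_{\cS\cR}&=-\frac1{N^2}.
\end{align}
Thus $K=1$, and
\begin{align}
g_+(X)&=-\frac{2}{N^2X}+\left(\frac1{NS_0}-\frac2{N^2}\right)\frac1{1-X},\nonumber\\
g_-(X)&=\frac{1}{NS_0(1-X)} .
\end{align}
It follows that $X_*=2S_0/N$, and (\ref{cond}) holds for $T\geq\pi m\sqrt{N/S_0}$. Choose $m=\lceil d/2\rceil+2$. We conclude that \emph{for all $d$, $S$, $R$ and every integer}
\begin{equation}
T\geq\pi\left(\lceil d/2\rceil+2\right)\sqrt{\frac{N}{\min(S,R)}}
\label{res3}
\end{equation}
\emph{there are coins (\ref{coin}) such that $\hat U^T\ket\chi_\cS=-\ket\chi_\cR$ on a $d$-dimensional code.}

The coins and the code depend only on $N,S,R,d$ and $T$. The parties need to know neither each other's positions nor the rest of the graph. For a qubit between two hubs, (\ref{res3}) gives $3\pi\sqrt N$ steps. This exceeds the run-time of \cite{hubs} by a constant factor, but the transfer is exact for every $N$.

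\section{State transfer in the square root of the commute time}
\label{sec:commute}

The commute time of two nearby vertices can be much smaller than $\tau$. Moreover, the coins of Section~\ref{sec:two} depend on all the weights $\rho_{uv}(\nu)$ with $u,v\in\{s,r\}$. We now give a construction which addresses both points. It works for arbitrary disjoint non-empty sets $\cS$ and $\cR$ in any connected graph.

\subsection{Reduction to the electrical flow}

Let $h$ be the potential of the unit current from $\cS$ to $\cR$. It equals $Z/2$ on $\cS$ and $-Z/2$ on $\cR$, it satisfies $Lh=0$ elsewhere, and $\sum_{v\in\cS}(Lh)(v)=1$. Here $Z$ is the effective resistance, and $\tau_c=WZ$ is the commute time after each set is contracted to a vertex \cite{chandra}.

By the maximum principle, $|h|\le Z/2$ and $\sigma_v=|(Lh)(v)|$ is a probability distribution on each of the two sets. Vertices with $\sigma_v=0$ are left unmarked. We write $\ket\chi_\cS=\sum_{v\in\cS}\sqrt{\sigma_v}\ket\chi_v$, and similarly for $\cR$.

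Put $\hat\Pi_\pm=(\hat I\pm\hat S)/2$. The flow state \cite{belovs} $\ket e=\sqrt{2/Z}\,\hat\Pi_-\ket h$ is a unit vector with
\begin{equation}
\hat S\ket e=-\ket e,\qquad D_v\braket{a_v}{e}=\frac{(Lh)(v)}{\sqrt{2Z}} .
\label{flow}
\end{equation}

We design the loops for an auxiliary model in which the whole graph is replaced by this one state. Let $T\geq4d$ and $n=d+2\lfloor d/2\rfloor$. We use two interlacing sets of indices,
\begin{align}
j&=-n+1,-n+3,\dots,n-1,\nonumber\\
k&=-n,-n+2,\dots,n .
\end{align}
For any index $i$ put $x_i=\tan(i\pi/2T)$, and let $\lambda_i$ be the point of the unit circle with the argument $i\pi/T$. Define $A(x)=\prod_k(x-x_k)$ and $B(x)=\prod_j(x-x_j)$. The function $A/B$ is odd, and its zeros and poles interlace. Hence
\begin{align}
\frac{A(x)}{B(x)}&=x+\sum_j\frac{c_j^2(1+x_j^2)}{x_j-x}\nonumber\\
&=x+\sum_jc_j^2\,\frac{1+x_jx}{x_j-x}
\label{AB}
\end{align}
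with $c_j=c_{-j}>0$. Evaluating the first line at $x=x_n$ and combining $j$ with $-j$ shows that $\sum_jc_j^2\le x_n^2$.

Every marked vertex gets $n$ loops $\ket j$, with
\begin{equation}
\hat\Phi\ket j=\lambda_j\ket j,\quad\ket{\gamma_v}=\sqrt{\frac{Z_0}{\sigma_v}}\ket c,\quad\ket c=\sum_jc_j\ket j .
\end{equation}
Here $Z_0$ is the parties' estimate of $Z$, and we write $\kappa=\sqrt{Z_0/Z}$. For $d=1$ and a single sender, this is the Grover coin with one loop of weight $\cot^2(\pi/2T)/Z_0$, i.e.\ an interpolated walk \cite{kmor}.

The auxiliary operator $\hat U'$ acts on $\mathbb C^n\oplus\mathbb C$. It is the reflection about $(-c,1)$ followed by $\hat\Phi\oplus(-1)$. With $x=\tan(\omega/2)$, its equation (\ref{secular}) is precisely $A(x)/B(x)=0$. It therefore has orthonormal eigenvectors $(\zeta_k,y_k)$ with the eigenvalues $\lambda_k$. Put
\begin{equation}
\eta_k=\frac{y_k-\braket{c}{\zeta_k}}{1+\|c\|^2},\qquad z_k=y_k-\eta_k=\braket{c}{\zeta_k+\eta_kc}.
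\end{equation}
The eigenvalue equation then reads
\begin{equation}
\hat\Phi(\zeta_k+2\eta_kc)=\lambda_k\zeta_k,\qquad\eta_k-z_k=\lambda_ky_k ,
\label{aux}
\end{equation}
which implies $z_k=(1-\lambda_k)y_k/2$. We also put $z_j=c_j$. Since $\sum_k|y_k|^2=1$,
\begin{equation}
\sum_j|z_j|^2\le x_n^2,\qquad\sum_k|z_k|^2\le x_n^2 .
\label{zsum}
\end{equation}

We embed these vectors in the space of the walk as
\begin{align}
\ket{E_j}&=(\ket j_\cS+\ket j_\cR)/\sqrt2,\nonumber\\
\ket{E_k}&=(\ket{\zeta_k}_\cS-\ket{\zeta_k}_\cR)/\sqrt2+(y_k/\kappa)\ket e .
\end{align}
Appendix~\ref{app:b} shows that they satisfy
\begin{equation}
(\hat U-\lambda_i)\ket{E_i}=z_i\big[(\hat I-\hat U)\ket{b_\pm}-(\hat I+\hat U)\ket{e_\pm}\big],
\label{defect}
\end{equation}
where the upper sign belongs to $i=j$ and the lower one to $i=k$. The vectors on the right do not depend on the index, and
\begin{equation}
\|b_\pm\|^2\le WZ_0/2,\quad e_+=0,\quad\|e_-\|=|\kappa-\kappa^{-1}| .
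\label{norms}
\end{equation}
The vectors $\ket{b_\pm}$ are the analogue of the catalyst of a transducer \cite{bjy}.

\subsection{Fidelity of the transfer}

In each of the two families we discard the $\lfloor d/2\rfloor$ indices with the largest $|z_i|$. By (\ref{zsum}) and $x_n\le2n/T\le4d/T$, the retained indices obey
\begin{equation}
|z_i|\le4\sqrt{2d}/T .
\label{zmax}
\end{equation}
We require that $\chi$ be orthogonal to the discarded $\ket j$, and that $(\chi,0)$ be orthogonal to the discarded $(\zeta_k,y_k)$. This leaves at least $d$ dimensions, from which we take the code.

We have $\lambda_j^T=(-1)^{n-1}$ and $\lambda_k^T=(-1)^n$. If the right-hand side of (\ref{defect}) vanished, the transfer would thus be perfect. In Appendix~\ref{app:b} we sum the errors and obtain the following result. \emph{For every connected graph and every $T\geq4d$, the fidelity averaged over the pure states of the code satisfies}
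\begin{equation}
\sqrt{1-\overline F}\le\frac{68\,d\sqrt{WZ_0}}{T}+8\,|\kappa-\kappa^{-1}| .
\label{res4}
\end{equation}
For an individual state the same bound holds with an extra factor $\sqrt d$.

With $Z_0=Z$, average fidelity $1-\eps$ is reached for $T\geq68d\sqrt{\tau_c/\eps}$, which proves (\ref{main2}). At most $2d$ additional loops are used at each marked vertex.

As an example, take the weights of \cite{hubs} and transfer from an ordinary vertex $v$ to a hub. They are joined by one edge and by $d_v-1$ disjoint paths of length two. Hence $Z\le2/(d_v+1)$ and $\tau_c\le2N^2/(d_v+1)$.

\subsection{Transfer without knowledge of the positions}

Suppose that a single sender and a single receiver know only upper bounds $\overline W\geq W$ and $\overline Z\geq Z$. Attach new vertices $s'$ and $r'$ to $s$ and $r$ by edges of weight $2/Z_0$, and apply the construction to $s'$ and $r'$. The resulting operator is still a walk on the original graph with two modified, time-independent coins. Indeed, the two arcs of each new edge can be regarded as loops at $s$ or $r$, and their exchange can be absorbed in the coin.

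The new resistance is $Z+Z_0$ and the new total weight is $W+8/Z_0$. Hence (\ref{res4}) gives
\begin{equation}
\sqrt{1-\overline F}\le\frac{68\,d\sqrt{WZ_0+8}}{T}+\frac{8Z}{Z_0}.
\end{equation}
With $Z_0=16\overline Z/\sqrt\eps$, average fidelity $1-\eps$ is reached in
\begin{equation}
T=O\big(d\sqrt{\overline W\,\overline Z}\;\eps^{-3/4}\big)
\label{res5}
\end{equation}
steps. Each party uses only its own edge weights and the numbers $d,\eps,\overline W,\overline Z$. For the weights of Section~\ref{sec:qudit}, the factor $\sqrt{\overline W\,\overline Z}$ is $O(N)$ on every graph and $O(\sqrt N)$ on every graph with a hub.

\section{Optimality of the run-time}
\label{sec:lower}

In this Section the sender and the receiver may use any number of loops and arbitrary time-dependent coins. The code may be any subspace of the sender's local space. All other vertices keep the coins $\hat G_v$. The fidelity is at most the probability $\cal P$ of finding the walker at $r$, so it suffices to bound $\cal P$.

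\subsection{Dependence on the dimension}

Let $s$ and $r$ be leaves attached to an unmarked vertex $o$. Put $\varphi_t=\braket{a_o}{\Psi_t}$, where $\ket{\Psi_t}$ is the state after $t$ steps.

Consider the probability carried by the local space of $r$ together with the arc $\ket{o,r}$. It is initially zero, and only the coin at $o$ changes it. This coin replaces the amplitude $\beta$ of $\ket{o,r}$ by $\beta'=2\sqrt{w_{or}}\varphi_t-\beta$. The gain is
\begin{equation}
|\beta'|^2-|\beta|^2=2\sqrt{w_{or}}\,{\rm Re}\,[\overline{\varphi_t}(\beta'-\beta)].
\end{equation}
Now sum over orthonormal initial states labelled by $i$. By the Bessel inequality, the sums of $|\beta|^2$ and of $|\beta'|^2$ are at most one. The Cauchy--Schwarz inequality then gives
\begin{equation}
\sum_i{\cal P}_i\le4\sqrt{w_{or}}\sum_{t<T}\Big(\sum_i|\varphi^{(i)}_t|^2\Big)^{1/2}.
\label{flux}
\end{equation}
We also have $\sum_i|\varphi_t^{(i)}|^2\le1/D_o$, so that
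\begin{equation}
T\geq\frac{d\,\overline F}{4}\sqrt{\frac{D_o}{w_{or}}} .
\label{star}
\end{equation}

The unweighted star on $N$ vertices has $\tau\le2N$ and $D_o=N-1$. Thus $\Omega(d\sqrt\tau)$ steps are necessary. For any other weights on the star, some leaf $r\neq s$ has $w_{or}\le D_o/(N-2)$. No choice of weights made in advance can therefore improve the order $d\sqrt N$ for graphs with a hub.

\subsection{Dependence on the error}

Let $w_{os}=w_{or}=1$. Fix integers $n\geq T$ and $k_0\geq0$, and a weight $w_0$. For each $k$ with $k_0<k\le n$ we attach to $o$ a leg $o$--$u_k$--$u_k'$. Its two edges have the weights $w_0$ and $w_0\cot^2\theta_k$, where $\theta_k=(2k-1)\pi/4n$. From $\sin\theta_k\geq(2k-1)/2n$ and $(2k-1)^{-2}\le2/(k(k+1))$ we get
\begin{equation}
W\le4+\frac{16w_0n^2}{k_0+1},\qquad\tau_c=2W .
\label{Wtree}
\end{equation}

The state on the four arcs of a leg evolves as
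\begin{equation}
\ket{\psi_{t+1}}=\hat U_k\ket{\psi_t}+2\sqrt{w_0}\,\varphi_t\ket{u_k,o},\quad\psi_0=0,
\end{equation}
where $\hat U_k$ is the walk on the leg with the coin $-1$ at $o$. The operator $\hat U_k^2$ is a rotation by $2\theta_k$ in the local space of $u_k$, and odd powers of $\hat U_k$ map this space to its complement. Hence $\ket{u_k,o}$ has the spectral weight $1/4$ at each of the four points $\pm e^{\pm i\theta_k}$.

For $k=1,\dots,n$ these points are all the roots of $\lambda^{4n}=-1$. Call a root present if its leg is present, and put $\tilde\varphi(\lambda)=\sum_{t<T}\varphi_t\lambda^{-t}$. The probability left in the legs gives
\begin{equation}
1-{\cal P}\geq w_0\sum_{\lambda\ {\rm present}}|\tilde\varphi(\lambda)|^2 .
\label{loss}
\end{equation}
By the Parseval identity, the sum over all roots is
\begin{equation}
\sum_\lambda|\tilde\varphi(\lambda)|^2=4n\sum_{t<T}|\varphi_t|^2 .
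\label{parseval}
\end{equation}
These relations, and the bounds below, also hold for protocols that stop before the step $T$.

First, for a given $\overline\tau\geq16$ choose
\begin{equation}
n=T,\quad k_0=\lfloor d/8\rfloor,\quad w_0=\frac{d\,\overline\tau}{512\,T^2}.
\end{equation}
Then $\tau_c\le\overline\tau$ by (\ref{Wtree}). At most $d/2$ roots are absent, so $\tilde\varphi$ vanishes at all of them on a subcode of dimension at least $d/2$. Let $\Sigma$ be the sum of $|\varphi_t^{(i)}|^2$ over $t$ and over an orthonormal basis of this subcode.

Suppose that $1-\overline F\le1/4$. On the subcode we have $\sum_i(1-{\cal P}_i)\le d(1-\overline F)$, and hence $\sum_i{\cal P}_i\geq d/4$. The inequality (\ref{flux}) gives $d/4\le4\sqrt{T\Sigma}$. On the other hand, (\ref{loss}) and (\ref{parseval}) give $d(1-\overline F)\geq4w_0T\Sigma\geq w_0d^2/64$.

Hence, \emph{for all $d$, $T$ and $\overline\tau\geq16$ there is a weighted tree with $\tau_c\le\overline\tau$ on which every protocol with at most $T$ steps has}
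\begin{equation}
1-\overline F\geq\min\left\{\frac14,\ \frac{d^2\,\overline\tau}{2^{15}\,T^2}\right\}.
\label{low1}
\end{equation}
This matches (\ref{res4}) up to a constant, so (\ref{main2}) is optimal.

Second, for a given $\overline\tau\geq400$ choose
\begin{equation}
n=16T,\quad k_0=\big\lceil n\sqrt{19/\overline\tau}\,\big\rceil,\quad w_0=1/k_0 .
\label{par2}
\end{equation}
In Appendix~\ref{app:c} we show that this tree has $\tau\le\overline\tau$, and that the present roots carry at least the fraction $2^{-12k_0-2}$ of the sum (\ref{parseval}). If ${\cal P}\geq1/2$, then (\ref{flux}) gives $\sum_t|\varphi_t|^2\geq1/(64T)$, so this sum is at least one. By (\ref{loss}),
\begin{equation}
1-{\cal P}\geq\frac{2^{-12k_0}}{4k_0}\geq2^{-14k_0}.
\end{equation}
Finally, $k_0\le1+70T/\sqrt{\overline\tau}$. Hence, \emph{for all $T$ and $\overline\tau\geq400$ there is a weighted tree with $\tau\le\overline\tau$ on which every protocol with at most $T$ steps has, for every initial state,}
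\begin{equation}
1-F\geq2^{-14-980\,T/\sqrt{\overline\tau}} .
\label{low2}
\end{equation}
Together with (\ref{star}), this shows that both terms of (\ref{main1}) are necessary.

\section{Conclusions}
\label{sec:concl}

State transfer by marking the sender and the receiver requires neither hubs nor any symmetry of the graph, once the marked vertices are given additional loops. In the worst case over weighted graphs, the optimal number of steps is $\Theta((d+\log(1/\eps))\sqrt\tau)$ in terms of the hitting time. For the average fidelity it is $\Theta(d\sqrt{\tau_c/\eps})$ in terms of the commute time. Both orders are attained by time-independent coins, so time-dependent control at the two ends improves them by at most a constant factor. Between hubs the transfer is perfect for every dimension and for any numbers of senders and receivers.

Several questions remain. We have not optimized the constants, and the trees in (\ref{low1}) and (\ref{low2}) are weighted. Particular graphs may allow faster transfer. We do not know whether the term $K\sqrt\tau$ in (\ref{res2}) is needed for exact transfer. It is also open whether the exponent $3/4$ in (\ref{res5}) can be lowered to $1/2$ with time-independent coins when the resistance is unknown.

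\appendix

\section{Solution of the interpolation problem}
\label{app:a}

Let $X_1<\dots<X_{2m}$. Call $u\in\mathbb R^{2m}$ admissible if
\begin{equation}
u_{k+2}<u_k,\qquad k=0,\dots,2m-1,
\end{equation}
where $u_0=u_{2m+1}=0$. The data in (\ref{interp}) are admissible. We prove that every admissible $u$ has the form $u_k=f(X_k)$, with $f$ as in (\ref{fg}), $q_j>0$ and $p_j\in(X_{2j-1},X_{2j})$. The existence of solutions for a related problem is treated in \cite{kay2}, but our proof does not use it.

Let $\cal U$ be the set of all vectors $u$ obtained from such parameters. The admissible vectors form an open convex set. It therefore suffices to show that $\cal U$ is open, that it contains an admissible vector, and that it contains all its admissible limit points.

A vector in the kernel of the Jacobian of $(p,q)\mapsto u$ gives a function
\begin{equation}
\sum_j\left[\frac{\delta q_j}{p_j-X}-\frac{q_j\,\delta p_j}{(p_j-X)^2}\right]
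\end{equation}
which vanishes at the $2m$ nodes. Its numerator has degree at most $2m-1$, so $\delta p=\delta q=0$. Thus $\cal U$ is open.

Next, put $A_0=\prod_j(X-X_{2j-1})$ and $B_0=\prod_j(X-X_{2j})$. The function $f=(B_0-A_0)/(B_0+A_0)$ equals $1$ at the odd nodes and $-1$ at the even nodes. Its denominator changes sign on each of the $m$ intervals $(X_{2j-1},X_{2j})$. Its numerator changes sign on each of the $m-1$ intervals $(X_{2j},X_{2j+1})$. This accounts for all their zeros. Hence $f$ is positive just to the left of each pole, which means $q_j>0$. So $(1,-1,\dots,1,-1)\in\cal U$. This vector is a limit of admissible vectors, and the open set $\cal U$ must contain one of them.

Finally, take a sequence of parameters whose values converge to an admissible $u$. We pass to subsequences freely, and assume that every $p_j$ converges. Let $\delta_j$ be the distance from $p_j$ to the nearest node, and put $\Lambda=\max_jq_j/\delta_j$.

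Suppose that $\Lambda\to\infty$. Then $f/\Lambda\to0$ at all nodes. We may assume that $q_j/(\delta_j\Lambda)\to\beta_j$, with $\max_j\beta_j=1$. Let $m'$ of the poles converge to interior points of their intervals. The other $m-m'$ poles approach distinct nodes. The term of $f/\Lambda$ belonging to such a pole tends to $\pm\beta_j$ at the node it approaches, and to zero at all other nodes.

The interior terms tend to a rational function whose numerator has degree less than $m'$. This function vanishes at the $m+m'$ nodes that are not approached, so it is zero. Hence $\beta_j=0$ for the interior poles, and then also for the others. This is a contradiction, so $\Lambda$ is bounded.

Suppose now that $q_j\to0$ for some $j$. The limit of $p_j$ differs from at least one end of its interval. If it differs from $X_{2j}$, compare $f$ at $X_{2j-2}$ and $X_{2j}$, where $X_0=-\infty$. The $j$-th term tends to zero at both points, and all other terms increase between them. Thus $u_{2j}\geq u_{2j-2}$, contrary to admissibility. If the limit differs from $X_{2j-1}$, the same argument with $X_{2m+1}=\infty$ gives $u_{2j+1}\geq u_{2j-1}$, again a contradiction.

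Therefore all $q_j$ are bounded away from zero. Since $q_j\le\Lambda\delta_j$, the $q_j$ are also bounded from above and the $\delta_j$ are bounded away from zero. The parameters have a limit in the allowed range, and $u\in\cal U$.

\section{Error of the reduction to the electrical flow}
\label{app:b}

We first describe the action of the coin. Consider a state
\begin{equation}
\ket\Psi=\ket\varphi+\ket\Delta+\sum_v\ket{\zeta_v},
\end{equation}
where $\ket\Delta$ lies on the arcs of the graph and $\ket{\zeta_v}$ on the additional loops at $v$. Put $J_v=D_v\braket{a_v}{\Delta}$. Assume that $J_v=0$ at the unmarked vertices, and that at the marked ones
\begin{equation}
\varphi(v)=\braket{\gamma_v}{\zeta_v+J_v\gamma_v}.
\label{port}
\end{equation}
Then $\braket{\xi_v}{\Psi}=J_v\braket{\xi_v}{\xi_v}$, so the reflection in (\ref{coin}) subtracts $2J_v\ket{\xi_v}$. Applying $\hat G_v\oplus\hat\Phi$ and the shift, we obtain
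\begin{equation}
\hat U\ket\Psi=\hat S(\ket\varphi-\ket\Delta)+\sum_v\hat\Phi\ket{\zeta_v+2J_v\gamma_v}.
\label{step}
\end{equation}

Define
\begin{align}
\ket{b_+}&=\sqrt{Z_0/2}\,\ket{\mathbf 1},\qquad\ket{e_-}=(\kappa-\kappa^{-1})\ket e,\nonumber\\
\ket{b_-}&=\sqrt{Z_0/2}\;\hat\Pi_+\ket{2h/Z},
\end{align}
where $\mathbf 1$ is the constant function. The bounds (\ref{norms}) follow from $|2h/Z|\le1$.

For an index $j$ take $\Delta=0$, $\zeta_v=\sqrt{\sigma_v/2}\ket j$ and $\ket\varphi=z_j\ket{b_+}$. Then (\ref{port}) holds, and (\ref{step}) gives
\begin{equation}
\hat U(\ket{E_j}+z_j\ket{b_+})=\lambda_j\ket{E_j}+z_j\ket{b_+}.
\end{equation}

For an index $k$ take $\ket\Delta=(\eta_k/\kappa)\ket e$ and $\zeta_v=\pm\sqrt{\sigma_v/2}\,\zeta_k$, with the upper sign on $\cS$. Take also $\varphi=z_k\sqrt{Z_0/2}\,(2h/Z)$, so that $\ket\varphi=z_k\ket{b_-}+\kappa z_k\ket e$. By (\ref{flow}), $J_v=\pm\sigma_v\eta_k/\sqrt{2Z_0}$ at the marked vertices and $J_v=0$ elsewhere. Thus (\ref{port}) holds again.

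The coefficient of $\ket e$ is $\eta_k/\kappa+\kappa z_k$ before the step and $\eta_k/\kappa-\kappa z_k$ after it. Using $\eta_k+z_k=y_k$ and (\ref{aux}), we find
\begin{multline}
\hat U(\ket{E_k}+z_k\ket{b_-}+z_k\ket{e_-})\\=\lambda_k\ket{E_k}+z_k\ket{b_-}-z_k\ket{e_-}.
\end{multline}
This proves (\ref{defect}).

Now put $\hat M_i=\sum_{t<T}\lambda_i^{T-1-t}\hat U^t$, so that $\hat M_i(\hat U-\lambda_i)=\hat U^T-\lambda_i^T$. Writing $\hat I-\hat U=(1-\lambda_i)-(\hat U-\lambda_i)$ in (\ref{defect}) gives
\begin{multline}
(\hat U^T-\lambda_i^T)\ket{E_i}=z_i\big[(1-\lambda_i)\hat M_i\ket{b_\pm}\\-(\hat U^T-\lambda_i^T)\ket{b_\pm}-\hat M_i(\hat I+\hat U)\ket{e_\pm}\big].
\end{multline}
Within one family of indices, the sequences $(\lambda_i^t)_{t<T}$ are orthogonal. The Bessel inequality therefore gives
\begin{equation}
\sum_i\|\hat M_i\psi\|^2\le T^2\|\psi\|^2
\end{equation}
for every vector $\psi$. We use $|1-\lambda_i|\le\pi n/T$, the bound (\ref{zmax}), and $\pi n+2\sqrt{n+1}\le6n\le12d$. Summing over the retained indices of one family,
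\begin{multline}
\Big(\sum_i\|(\hat U^T-\lambda_i^T)\ket{E_i}\|^2\Big)^{1/2}\\
\le\frac{4\sqrt{2d}}{T}\big(12d\,\|b_\pm\|+2T\|e_\pm\|\big)\\
\le\frac{48\,d^{3/2}\sqrt{WZ_0}}{T}+8\sqrt{2d}\,\|e_\pm\| .
\label{hs}
\end{multline}

For $\chi$ in the code, $(\ket\chi_\cS+\ket\chi_\cR)/\sqrt2$ is a combination of the retained $\ket{E_j}$. Likewise, $(\ket\chi_\cS-\ket\chi_\cR)/\sqrt2$ is a combination of the retained $\ket{E_k}$, with the coefficients of $(\chi,0)$ in the eigenbasis of $\hat U'$. In both cases the map from $\chi$ to the coefficients is an isometry.

Consider the map $\chi\mapsto\hat U^T\ket\chi_\cS-(-1)^{n-1}\ket\chi_\cR$ on the code. Its Hilbert--Schmidt norm is at most the sum of the two bounds (\ref{hs}) divided by $\sqrt2$, and hence at most
\begin{equation}
\sqrt d\left(\frac{68\,d\sqrt{WZ_0}}{T}+8|\kappa-\kappa^{-1}|\right).
\end{equation}
This bounds the error for every single state. The mean squared error over the code is the square of the Hilbert--Schmidt norm divided by $d$. Together with (\ref{fid}), this proves (\ref{res4}).

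\section{Properties of the tree}
\label{app:c}

For the parameters (\ref{par2}) we have $1\le k_0\le n/2$, and $\sin\theta_k\geq k_0/n$ on every leg.

Delete the row and the column of $o$ from the symmetrized matrix $I-D^{-1/2}wD^{-1/2}$. The remaining matrix has the eigenvalues $1$ and $1\pm\cos\theta_k$. By Cauchy interlacing, $\nu_{\min}\geq k_0^2/2n^2$.

From any vertex of the $k$-th leg, the random walk reaches $o$ in mean time at most $2/\sin^2\theta_k$. From $s$ or $r$ it does so in one step. From $o$ it reaches either of these leaves in mean time at most $W$, which is their commute time. By (\ref{Wtree}),
\begin{equation}
\tau\le4+\frac{18n^2}{k_0^2}\le\frac{19n^2}{k_0^2}\le\overline\tau .
\end{equation}

It remains to bound the weight of the present roots. We use an elementary inequality of Remez type. Arrange the values of $\tilde\varphi$ at the $4n$ roots in a cyclic sequence $Y$. Write $Y=Y'+Y''$, where $Y'$ is supported on the absent roots and $Y''$ on the present ones. The absent roots form two blocks of length $\ell=2k_0$, separated by gaps of length at least $\ell$.

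Let $\nabla$ be the backward difference. It multiplies $\varphi_t$ by a number of modulus at most $\pi T/2n<1/8$. By (\ref{parseval}), $\|\nabla^\ell Y\|\le8^{-\ell}\|Y\|$.

On each block, $Y'$ is recovered from $\nabla^\ell Y'$ by convolution with the first $\ell$ Taylor coefficients of $(1-z)^{-\ell}$. Their sum is $\binom{2\ell-1}{\ell}\le4^\ell$. Since $\|\nabla\|\le2$ and $\ell\geq2$,
\begin{align}
\|Y'\|&\le4^\ell\big(\|\nabla^\ell Y\|+\|\nabla^\ell Y''\|\big)\nonumber\\
&\le\tfrac14\|Y\|+8^\ell\|Y''\| .
\end{align}
It follows that $\|Y\|\le2\cdot8^\ell\|Y''\|$. Equivalently, $\|Y''\|^2\geq2^{-12k_0-2}\|Y\|^2$, as claimed in Section~\ref{sec:lower}.

\end{document}
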